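# Convex helices and infinitely many braid orbits in $K_0(\mathbb P^n)$ for all $n\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $n\ge4$ the exceptional bases of $K_0(\mathbb P^n)$ form infinitely many orbits under mutations, sign changes and isometries. There is one orbit for $n\le3$, and non-transitivity was known only for $n=4,6$. We also show that the finiteness theorems of Markov and Fan–Whang for integral Stokes matrices fail in every rank $r\ge5$, and that the braid group acts freely on the mutation orbit of Beilinson's collection in every dimension. The proofs rest on a convexity property of Stokes matrices that is constant along the real symplectic leaves of Bondal's Poisson structure.

## 1. Introduction

Let $\Lambda$ be a lattice of rank $r$ with an integral bilinear form $\chi$. A basis $e=(e_1,\dots,e_r)$ is *exceptional* if its Gram matrix $A(e)=(\chi(e_i,e_j))$ is a *Stokes matrix*, that is, upper triangular with unit diagonal. The braid group $B_r$ acts on exceptional bases by the mutations
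$$\sigma_i:\ (e_i,e_{i+1})\longmapsto\big(\chi(e_i,e_{i+1})\,e_i-e_{i+1},\ e_i\big).$$
Two exceptional bases are *equivalent* if they are related by mutations, sign changes of basis vectors, and isometries of $\Lambda$.

Stokes matrices are the monodromy data of semisimple Frobenius manifolds [Du]. Bondal [B] organised the changes of exceptional basis into a symplectic groupoid. Chekhov and Mazzocco [CM] study the resulting Poisson structure and its extension to all bilinear forms. The arithmetic problem behind this geometry is to describe the braid orbits of integral points on a symplectic leaf [FW, Problem 1.2]. The basic case is $K_0(\mathbb P^n)$ with its Euler form, where the problem is the numerical version of the Bondal–Polishchuk transitivity conjecture [BP, GK].

### Previous results

* All exceptional bases of $K_0(\mathbb P^n)$ are equivalent for $n=2$, by Markov's descent [R], and for $n=3$, by Nogin [Nog].
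* Eliseev [El] recently showed that they are not all equivalent for $n=4$ and $n=6$. He exhibits explicit bases violating a congruence modulo $n+1$.
* Fix a polynomial $p$ with nonzero discriminant. The integral Stokes matrices with $\det(\lambda+A^{-1}A^T)=p(\lambda)$ form finitely many braid orbits in rank 3 (Markov) and in rank 4 (Fan–Whang [FW]).
* Loginov and Orlov [LO] showed that the positive, maximally unipotent Euler matrices of rank 4 form exactly five orbits.
* The conjecture for exceptional collections of objects holds for $\mathbb P^3$ [NV]. It fails for some Fukaya categories [CHS] and for a weak Fano threefold [Nor].

### New results

**Theorem A.** *Let $n\ge4$ and $M\ge1$. There is $c>0$ such that, for all large $H$, the lattice $K_0(\mathbb P^n)$ has at least*
$$c\,(\log H)^{\lfloor (n-2)^2/4\rfloor}$$
*pairwise inequivalent exceptional bases with Gram entries at most $H$. They can be chosen so that:*

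1. *each is congruent modulo $M$ to Beilinson's basis $([\mathcal O],\dots,[\mathcal O(n)])$;*
2. *in each of them, and in all their mutations, the ranks are positive, the slopes strictly increase, and $\chi(e_i,e_j)>0$ for $i\le j$;*
3. *the braid orbit of each Gram matrix is Zariski dense in the real symplectic leaf through Beilinson's Gram matrix.*

Thus the number of classes is finite exactly when $n\le3$. The infinitely many classes we construct cannot be separated by reduction modulo $M$, by the usual positivity tests, or by polynomial invariants.

Theorem A comes from a general statement. Define $S$ by
$$\chi(Sx,y)=(-1)^{r-1}\chi(y,x).$$
Extend $e$ to its *helix* $(e_i)_{i\in\mathbb Z}$ by $e_{i+r}=Se_i$. We call $e$ **convex** if the determinants $\det(e_{i_1},\dots,e_{i_r})$, for all integers $i_1<\dots<i_r$, are nonzero and have the same sign.

**Theorem B.** *Let $\Lambda$ have rank $r\ge5$ and a convex exceptional basis $e$, and let $M\ge1$. There is $c>0$ such that, for all large $H$, there are at least $c(\log H)^{\lfloor (r-3)^2/4\rfloor}$ pairwise inequivalent convex exceptional bases of $\Lambda$ that are congruent to $e$ modulo $M$ and have Gram entries at most $H$. The braid orbit of each of their Gram matrices is Zariski dense in the real symplectic leaf through $A(e)$.*

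This also applies to quadrics of odd dimension at least 5 (Example 4.2).

**Corollary C.** *For every $r\ge5$ there are infinitely many polynomials $p$ with nonzero discriminant for which the integral $r\times r$ Stokes matrices with $\det(\lambda+A^{-1}A^T)=p(\lambda)$ form infinitely many braid orbits, even up to signs.*

**Theorem D.** *The group $B_r$ acts freely on convex exceptional bases. In particular, for every $n\geq 1$, the group $B_{n+1}$ acts freely on the mutation orbit of $(\mathcal O,\dots,\mathcal O(n))$ on $\mathbb P^n$. Two bundles that occur in this orbit and have the same slope are isomorphic.*

For $n=2$ the last statement is due to Drézet and Le Potier [DL].

Theorems A and B concern lattices. We do not decide whether any of the new classes comes from an exceptional collection of objects on $\mathbb P^n$.

### Method

We produce new bases by *bending*: we apply an integral isometry of $\langle e_1,\dots,e_k\rangle$ to the first $k$ vectors. Dirichlet's unit theorem supplies $\lfloor k/2\rfloor$ independent such isometries. The main task is to show that braids account for only one of these directions. For this we combine convexity with Dehornoy's ordering of the braid group.

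Several ideas are borrowed. Bending by units is used to construct integral Hitchin representations; see [W, §12]. That positivity should be open and closed is modelled on [FG, La]. Related braid actions and positive coordinates appear in [Fr, CS]. The density argument follows the pattern of [GX]. The only substantial external results used in the proof of Theorem B are the theorems of Dirichlet and Dehornoy.

## 2. Helices and bending

Let $K$ be a real vector space of dimension $r\ge2$ with a bilinear form $\chi$. Let $\mathcal E\subset K^r$ be the set of its exceptional bases, assumed nonempty. This set is a source fibre of Bondal's groupoid. The *real symplectic leaf* through $A(e)$ is the set of Gram matrices of the bases in the connected component of $e$ in $\mathcal E$; this description is all we use.

In an exceptional basis with Gram matrix $A$ we have $S=(-1)^{r-1}A^{-T}A$. The operator $S$ is an isometry of determinant 1, so its spectrum is stable under inversion. It commutes with every isometry, so isometries preserve convexity. Isometries also commute with mutations.

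Put $\delta=\sigma_1\cdots\sigma_{r-1}$, with $\sigma_{r-1}$ applied first. Then $\delta e=(x,e_1,\dots,e_{r-1})$, where $x\equiv(-1)^{r-1}e_r$ modulo $e_1,\dots,e_{r-1}$. Thus $\chi(e_j,x)=0$ for $1\le j<r$, and $\chi(e_r,x)=(-1)^{r-1}$. The vector $e_0=S^{-1}e_r$ satisfies the same equations. Hence
$$\delta e=(e_0,\dots,e_{r-1}),\qquad \delta^r e=S^{-1}e. \tag{1}$$
In particular, any $r$ consecutive terms of a helix form an exceptional basis.

Let $g$ be an isometry of the span of consecutive vectors $e_i,\dots,e_j$ of $e$. Applying $g$ to these vectors and keeping the others gives another exceptional basis. We call this *bending* by $g$.

We write $B_k=\langle\sigma_1,\dots,\sigma_{k-1}\rangle\subset B_r$.

## 3. Convexity is open and closed

Consider vectors in a $d$-dimensional real space $V$, indexed by a totally ordered set. Their *ordered determinants* are the determinants of $d$ of them, taken in increasing order. The family is *convex* if these are all nonzero and of one sign. It is *weakly convex* if they are all $\ge0$ or all $\le0$.

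**Lemma 3.1.** *Let $(x_t)$ be weakly convex, and let $I$ index a minimal dependent subfamily, with $|I|\le d$. Suppose that the $x_t$ with $t<\min I$ span $V$. Then every $x_j$ with $\min I<j<\max I$ lies in $W=\langle x_t:t\in I\rangle$.*

*Proof.* Write $\sum_{t\in I}c_tx_t=0$ with all $c_t\ne0$. Let $J$ index vectors that form a basis of $V/W$. The $d+1$ vectors indexed by $I\cup J$ satisfy only this relation, up to scale. By Cramer's rule and weak convexity, the sign of $c_{\min I}\,c_{\max I}$ is $(-1)^{m+1}$, where $m$ is the number of elements of $I\cup J$ strictly between $\min I$ and $\max I$.

We may choose $J$ entirely below $\min I$. If $x_j\notin W$, we may also choose $J$ to consist of $j$ and indices below $\min I$. The two choices give opposite signs, a contradiction. ∎

**Lemma 3.2** (Fekete's criterion). *Let $\psi_1,\dots,\psi_d$ be real functions on $\mathbb Z$ with $\det(\psi_a(i+b))_{a,b=1}^k>0$ for all $i$ and all $k\le d$. Then $\det(\psi_a(i_b))_{a,b=1}^d>0$ whenever $i_1<\dots<i_d$.*

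*Proof.* Dividing by $\psi_1$, we may assume $\psi_1=1$. The $d-1$ functions $\phi_a(i)=\psi_{a+1}(i+1)-\psi_{a+1}(i)$ satisfy the same hypothesis. Subtracting adjacent columns gives
$$\det(\psi_a(i_b))=\sum_{i_b\le j_b<i_{b+1}}\det(\phi_a(j_b)).$$
The result follows by induction on $d$. ∎

**Lemma 3.3.** *Let $(x_i)_{i\in\mathbb Z}$ be convex in $V$, with $x_{i+r}=Sx_i$ for some $S\in GL(V)$. Then every $x_i$ is a cyclic vector for $S$, and all eigenvalues of $S$ are real and positive. Moreover, there is a basis $\psi_1,\dots,\psi_d$ of $V^*$ such that*
$$\det(\psi_a(x_{i_b}))_{a,b=1}^k>0\qquad(k\le d,\ \ i_1<\dots<i_k).$$
*The subspaces $\langle\psi_1,\dots,\psi_k\rangle$ are $S$-invariant and depend only on $S$.*

*Proof.* By convexity $x_i,Sx_i,\dots,S^{d-1}x_i$ is a basis, so $x_i$ is cyclic.

The relation among any $d+1$ terms has strictly alternating coefficients. Hence no linear form takes strictly alternating signs on $d+1$ terms. Let $\lambda$ be an eigenvalue, and let $\psi$ be a complex eigen-covector with $\psi(x_0)=1$. If $\lambda\notin\mathbb R_{>0}$, then $\operatorname{Re}\psi(S^mx_0)=\operatorname{Re}\lambda^m$ changes sign infinitely often, which is impossible.

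We construct the $\psi_a$ by induction on $d$, the case $d=1$ being clear. By the Jordan form, the unit vectors in the directions $S^mx_0$ converge as $m\to+\infty$ to an eigenvector $v$ for the largest eigenvalue. Since $S$ is cyclic, the line $\mathbb Rv$ depends only on $S$.

Put $x_\infty=v$. The family indexed by $\mathbb Z\cup\{\infty\}$ is weakly convex. A minimal dependent set of size at most $d$ would contain $\infty$ and a finite index. Lemma 3.1 would then put all $x_j$ with large $j$ in a proper subspace, contradicting convexity. So the extended family is convex, and the images of the $x_i$ in $V/\mathbb Rv$ form a convex sequence.

Induction provides $\psi_1,\dots,\psi_{d-1}$. Take for $\psi_d$ any form with $\psi_d(v)\neq0$, with the appropriate sign. ∎

**Proposition 3.4.** *An exceptional basis with weakly convex helix is convex. The convex bases form an open and closed subset of $\mathcal E$.*

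*Proof.* Suppose a weakly convex helix has a minimal dependent set $I$ with $|I|\le r$. By Lemma 3.1, at least $|I|$ consecutive terms lie in a space of dimension $|I|-1$. This is impossible, because any $r$ consecutive terms form a basis. This proves the first assertion, and closedness follows.

For openness, let $e$ be convex and take the $\psi_a$ of Lemma 3.3. For $f\in\mathcal E$ put
$$D_k(f,i)=\det(\psi_a(f_{i+b}))_{a,b=1}^k .$$
By invariance of the flag, $D_k(f,i+r)$ is $D_k(f,i)$ times a positive constant. So positivity of all the $D_k(f,i)$ amounts to finitely many strict inequalities. These hold near $e$, and they imply convexity by Lemma 3.2. ∎

**Proposition 3.5.** *Let $e$ be convex, and let $\mathcal E_0$ be its connected component in $\mathcal E$. All bases in $\mathcal E_0$ are convex, and:*

1. *$\chi(e_i,e_j)>0$ for all integers $i\le j$;*
2. *$B_r$ preserves $\mathcal E_0$;*
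3. *for $2\le k\le r$, the tuple $(e_1,\dots,e_k)$ is a convex exceptional basis of its span.*

*Proof.* The first assertion is Proposition 3.4.

(1) The form $\chi(\cdot,e_j)$ vanishes on $e_{j+1},\dots,e_{j+r-1}$ and equals 1 on $e_j$. Therefore
$$\chi(e_i,e_j)=\frac{\det(e_i,e_{j+1},\dots,e_{j+r-1})}{\det(e_j,e_{j+1},\dots,e_{j+r-1})}>0 .$$

(2) Put $a=\chi(e_i,e_{i+1})>0$. The mutation $\sigma_i$ is bending by the isometry
$$s:\quad e_i\mapsto ae_i-e_{i+1},\qquad e_{i+1}\mapsto e_i \tag{2}$$
of $\langle e_i,e_{i+1}\rangle$. Since $s+s^{-1}=a$, the operator $u+vs$ multiplies $\chi$ by $u^2+auv+v^2$. Hence
$$\frac{(1-t)+ts}{\sqrt{(1-t)^2+at(1-t)+t^2}},\qquad 0\le t\le1,$$
is a path of isometries from $1$ to $s$. Bending along it joins $e$ to $\sigma_ie$ in $\mathcal E$. As $\sigma_i$ is a homeomorphism of $\mathcal E$, it preserves $\mathcal E_0$.

(3) The flag in Lemma 3.3 depends only on $S$. So the functions $D_l(\cdot,0)$ vanish at no convex basis, and they are positive throughout $\mathcal E_0$.

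Let $(u_i)$ be the helix of $(e_1,\dots,e_k)$ in its span $U$. By (1) applied in $U$, the basis $(u_{i+1},\dots,u_{i+k},e_{k+1},\dots,e_r)$ lies in $B_ke\subset\mathcal E_0$. Thus $\det(\psi_a(u_{i+b}))_{a,b=1}^l>0$ for all $i$ and all $l\le k$. In particular $\psi_1,\dots,\psi_k$ are coordinates on $U$, and Lemma 3.2 shows that $(u_i)$ is convex. ∎

## 4. Examples

We write $f[t_1,\dots,t_a]$ for divided differences, with derivatives at repeated points.

**Example 4.1.** Let $q(x)=\prod_{a=1}^r(x-t_a)$, where the multiset of the $t_a>0$ is stable under inversion. The algebra $K=\mathbb R[x]/(q)$ has the involution $\bar f(x)=f(x^{-1})$. Define a linear form $h$ by $h(1)=1$ and $h(x^{-j})=0$ for $0<j<r$, and put
$$\chi(f,g)=h(\bar fg).$$
The basis $(1,x,\dots,x^{r-1})$ is exceptional.

Since $q(0)=(-1)^r$, we have $h(x^{-r})=(-1)^{r-1}$. It follows that $h(x^{-r}\bar f)=(-1)^{r-1}h(f)$, as one checks on $f=x^{-j}$ for $0\le j<r$. So $S$ is multiplication by $x^r$, and the helix consists of the powers of $x$.

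The forms $\psi_a(f)=f[t_1,\dots,t_a]$ with $a\le k$ are coordinates on $\mathbb R[x]/\prod_{a\le k}(x-t_a)$. In these coordinates $x^i,\dots,x^{i+k-1}$ have determinant $(t_1\cdots t_k)^i>0$. By Lemma 3.2 the basis is convex.

If $q\in\mathbb Z[x]$, then $\chi$ is integral on $\Lambda=\mathbb Z[x]/(q)$. For $q=(x-1)^{n+1}$ we obtain $K_0(\mathbb P^n)$, with $x=[\mathcal O(1)]$ and $h$ the Euler characteristic. Hence **Beilinson's basis is convex**.

**Example 4.2.** A smooth complex quadric $Q$ of odd dimension $n\ge 3$ has the full exceptional collection $(\Sigma,\mathcal O,\dots,\mathcal O(n-1))$, where $\Sigma$ is the spinor bundle [K]. Here $S$ is tensoring with $\mathcal O(n)$.

Let $\pi:Q\to\mathbb P^n$ be the double cover given by projection from a point. Then $\pi_*[\mathcal O(i)]=x^{i-1}+x^i$, so $\pi_*$ is an isomorphism on $K_0\otimes\mathbb R$. Since $\chi(\Sigma(-i))=0$ for $0\le i<n$, the class $\pi_*[\Sigma]$ is a positive multiple of $x^{-1}$.

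Each term of the helix therefore maps to a positive combination of powers of $x$, and the exponents weakly increase along the helix. By multilinearity and Example 4.1 the helix is weakly convex. By Proposition 3.4 it is convex.

## 5. An order on each mutation orbit

Assume that $K$ has a convex basis. Let $\lambda_1,\dots,\lambda_r>0$ be the eigenvalues of $S$, with multiplicity, and put $R=\mathbb R[S]$. Since $S$ is cyclic, $R$ is its centraliser, and so $R$ contains all isometries.

Let $R^+$ be the group of elements of $R$ with positive eigenvalues. The map $\exp:R\to R^+$ is an isomorphism of Lie groups. Fix a seminorm $\|\cdot\|$ on $R$ whose kernel is the scalars. Define a linear form on $R$ by
$$\mu(f(S))=f[\lambda_1,\lambda_2].$$
It vanishes on scalars, and $\mu(\log S)>0$.

The following estimate is the key step. It says that along any convex helix, the single number $\mu$ controls the whole displacement.

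**Lemma 5.1.** *There is a constant $C$ such that, for every convex basis $e$ of $K$ and every $i$, we have $e_i=\exp(X)e_{i-1}$ for some $X$ in the convex cone*
$$\mathcal C=\{X\in R:\ \mu(X)>0,\ \ \|X\|\le C\mu(X)\}.$$

*Proof.* Define polynomials $P_k$ by
$$\sum_{k\ge0}P_k(x)z^k=\frac{\prod_a(1+\lambda_az)}{1+xz}.$$
Thus $P_k(x)=\sum_{j=0}^k c_{k-j}(-x)^j$, where the $c_j$ are the elementary symmetric functions of the $\lambda_a$. We have $P_0=1$ and $P_r(S)=0$.

The value $P_k(\lambda_a)$ is the $k$-th elementary symmetric function of the other $r-1$ eigenvalues. Likewise $-P_k[\lambda_1,\lambda_2]$ is the $(k-1)$-st elementary symmetric function of $\lambda_3,\dots,\lambda_r$. Therefore
$$P_k(S)\in R^+\quad(0\le k<r),\qquad \mu(P_k(S))<0\quad(0<k<r). \tag{3}$$

Since $e_i$ is cyclic, we can write $e_{i-1}=\sum_{k=0}^{r-1}t_kP_k(S)e_i$. We claim that all $t_k>0$. Put
$$\ell(y)=\frac{\det(e_i,Se_i,\dots,S^{r-2}e_i,\,y)}{\det(e_i,Se_i,\dots,S^{r-1}e_i)} .$$
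For $0\le k,m<r$ we have
$$\ell\big(S^{r-1-k}P_m(S)e_i\big)=\begin{cases}(-1)^k,&m=k,\\0,&m\ne k.\end{cases}$$
For $m\le k$ this follows by looking at degrees. For $m>k$, the identity $P_r(S)=0$ expresses $S^{r-m}P_m(S)$ as a polynomial in $S$ of degree less than $r-m$. So $S^{r-1-k}P_m(S)$ is a polynomial in $S$ of degree at most $r-2$.

Hence $t_k=(-1)^k\ell(S^{r-1-k}e_{i-1})$. The helix term $S^{r-1-k}e_{i-1}$ is distinct from $e_i,Se_i,\dots,S^{r-2}e_i$ and precedes exactly $k$ of them. Convexity gives $t_k>0$.

Consequently $e_{i-1}$ is a positive multiple of $Qe_i$, where
$$Q=\sum_{k=0}^{r-1} w_kP_k(S),\qquad w_k>0,\qquad \sum_k w_k=1 .$$
The element $Q$ lies in a compact simplex in $R^+$ that depends only on $S$ and has $1$ as a vertex. Put $w=1-w_0>0$. Since $\log$ is smooth on this simplex, $\|\log Q\|\le C_1w$.

By the chain rule for divided differences, $\mu(\log Q)=\mu(Q)/\xi$ for some $\xi$ between two eigenvalues of $Q$. Together with (3) and compactness, this gives $-\mu(\log Q)\ge C_2w$. The positive constants $C_1,C_2$ do not depend on $e$ or $i$. Finally, $X$ differs from $-\log Q$ by a scalar, so $C=C_1/C_2$ works. ∎

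For cyclic vectors $x,y$, write $x\prec y$ if $y=\exp(X)x$ with $X\in\mathcal C$. Such an $X$ is unique, so $\prec$ is a strict partial order. Lemma 5.1 says that every convex helix is increasing.

**Dehornoy's theorem** [De]. *Let $\beta\in B_r$ with $\beta\ne1$. For some $k\le r$, the braid $\beta$ is represented by a word in $\sigma_1^{\pm1},\dots,\sigma_{k-1}^{\pm1}$ in which exactly one of the two letters $\sigma_{k-1}$, $\sigma_{k-1}^{-1}$ appears (possibly many times).*

The theorem is usually stated for the generator of lowest index. The automorphism $\sigma_i\mapsto\sigma_{r-i}$ exchanges the two forms.

**Proposition 5.2.** *Let $e$ be convex and $\beta\in B_r$.*

1. *If $\beta\neq1$, then $\beta e\ne e$.*
2. *If $\beta\notin B_{r-1}$, then $(\beta e)_r\prec e_r$ or $(\beta e)_r\succ e_r$. In particular, $(\beta e)_r=e_r$ if and only if $\beta\in B_{r-1}$.*

*Proof.* Apply a Dehornoy word for $\beta$ one letter at a time, and follow the $k$-th vector. All intermediate bases are convex by Proposition 3.5.

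The letters $\sigma_j^{\pm1}$ with $j<k-1$ do not change the $k$-th vector. The letter $\sigma_{k-1}$ replaces it by the $(k-1)$-st vector, which is strictly smaller. So $\sigma_{k-1}^{-1}$ makes it strictly larger. Exactly one of these two letters appears, so $(\beta e)_k$ is strictly comparable with $e_k$. If $\beta\notin B_{r-1}$, then $k=r$. ∎

**Proof of Theorem D.** Freeness on convex bases is Proposition 5.2(1).

Normalise mutations of objects by the triangle $L_EF\to\operatorname{RHom}(E,F)\otimes E\to F$. They induce our mutations on $K_0$, and the orbit of Beilinson's collection consists of collections of vector bundles [GR]. By Example 4.1 the action on this orbit is free.

If $[E]=\exp(X)[\mathcal O]$, then $(n+1)\mu(X)=c_1(E)/\operatorname{rk}E$, because $S=x^{n+1}$. So $\prec$ strictly increases slopes. Any bundle in the orbit can be moved to the last position by a power of $\delta$. If two collections in the orbit end in bundles of equal slope, then by Proposition 5.2(2) they differ by an element of $B_n$. Their last members are therefore isomorphic. ∎

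## 6. Bending produces inequivalent bases

Let $\Lambda$ be a lattice with a convex exceptional basis, and put $K=\Lambda\otimes\mathbb R$. Let $G(\Lambda)$ be the abelian group of isometries of $\Lambda$ that lie in $R^+$. It contains $S$.

The adjoint for $\chi$ restricts to the automorphism $*$ of $R$ with $S^*=S^{-1}$. An element $g\in R$ is an isometry exactly when $gg^*=1$. So for $g\in G(\Lambda)$ we have $(\log g)^*=-\log g$, and all real powers $g^t$ are isometries of $K$.

**Lemma 6.1.** *There is a finite set $F(\Lambda)\subset G(\Lambda)/\langle S\rangle$ with the following property. Suppose that $e$ is a convex basis of $\Lambda$, that $\beta\in B_r$, and that $\varphi$ is an isometry of $\Lambda$ with $(\beta e)_r=\varphi e_r$. Then $\varphi\in G(\Lambda)$, and its class lies in $F(\Lambda)$.*

*Proof.* We have $\varphi\in R$, and $e_r$ is cyclic. So Proposition 5.2 gives $\varphi=\exp X$ with $\|X\|\le C|\mu(X)|$.

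By (1), replacing $\beta$ by $\delta^{rm}\beta$ replaces $X$ by $X-m\log S$, and the inequality holds for the new $X$ as well. Choose $m$ so that $|\mu(X)|\le\mu(\log S)$. Then $\|X\|\le C\mu(\log S)$.

Also $\operatorname{tr}X=0$, since $\det\varphi=1$, and $\|\cdot\|$ is a norm on the trace-zero subspace. So $\varphi$ now lies in a fixed bounded set of integral matrices, which is finite. ∎

Fix a convex basis $f$ of $\Lambda$. By Proposition 3.5(3), the preceding results apply to each $\Lambda_k=\langle f_1,\dots,f_k\rangle_{\mathbb Z}$ with $k\ge2$. Write $S_k$, $G_k$, $F_k$ for the corresponding objects.

For $g=(g_2,\dots,g_r)\in\prod_kG_k$, define a basis $f^g$ by
$$f^g_j=g_rg_{r-1}\cdots g_j\,f_j\qquad(g_1=1).$$
It arises by bending the first two vectors by $g_2$, then the first three by $g_3$, and so on. Thus $f^g$ is an exceptional basis of $\Lambda$. Replacing each $g_k$ by $g_k^t$ joins $f^g$ to $f$ in $\mathcal E$, so $f^g$ is convex.

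**Proposition 6.2.** *Let $T$ be a set of tuples $g$ with pairwise distinct images in $\prod_{k=2}^rG_k/\langle S_k\rangle$. Then $|T|\le\prod_{k=2}^r|F_k|$ in each of the following cases:*

1. *the bases $f^g$, for $g\in T$, lie in one $B_r$-orbit;*
2. *$g_r=1$ for all $g\in T$, and the bases $f^g$ are all equivalent.*

*Proof.* (1) We use induction on $r$, the case $r=1$ being trivial. The last vector of $f^g$ is $g_rf_r$. Comparing with one fixed element of $T$ and using Lemma 6.1, we see that the class of $g_r$ modulo $\langle S_r\rangle$ takes at most $|F_r|$ values.

Consider the tuples with one given class. By (1), multiplying $g_r$ by a power of $S_r$ does not change the orbit of $f^g$. So we may assume that these tuples have the same $g_r$. After applying $g_r^{-1}$ to all the bases, we may assume $g_r=1$.

The bases now share their last vector, so they lie in one $B_{r-1}$-orbit by Proposition 5.2(2). Their first $r-1$ vectors are the bases of $\Lambda_{r-1}$ attached to $(g_2,\dots,g_{r-1})$. By induction there are at most $\prod_{k<r}|F_k|$ such tuples.

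(2) Mutations normalise the group of sign changes, and isometries commute with both. So equivalent bases $e,e'$ satisfy $e'=\epsilon\cdot\varphi\beta e$ for a sign vector $\epsilon$, an isometry $\varphi$ and a braid $\beta$. If $e$ and $e'$ are convex, Proposition 3.5(1) forces $\epsilon=\pm(1,\dots,1)$, and this sign can be absorbed in $\varphi$.

Fix $g^0\in T$. For each $g\in T$ there is therefore an isometry $\varphi_g$ with $\varphi_gf^g\in B_rf^{g^0}$. Both $f^g$ and $f^{g^0}$ end in $f_r$, so $\varphi_g\in G_r$ by Lemma 6.1. Now apply case (1) to the tuples $(g_2,\dots,g_{r-1},\varphi_g)$. ∎

It remains to make the groups $G_k$ large. For any $k\times k$ Stokes matrix, the associated operator $S$ has eigenvalues $\nu_1^{\pm1},\dots,\nu_m^{\pm1}$, where $m=\lfloor k/2\rfloor$, together with $1$ if $k$ is odd. Put
$$\Delta_k=\prod_{0\ne\epsilon\in\{0,\pm1\}^m}\big(\nu_1^{\epsilon_1}\cdots\nu_m^{\epsilon_m}-1\big).$$
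This is invariant under permutations and inversions of the $\nu_a$, so it is a polynomial in the matrix entries. It is not identically zero, since Example 4.1 realises arbitrary positive $\nu_a$.

**Lemma 6.3.** *If $\Delta_k\ne0$ at the Gram matrix of $(f_1,\dots,f_k)$, then $G_k$ contains a free abelian group of rank $\lfloor k/2\rfloor$.*

*Proof.* The eigenvalues of $S_k$ are positive by Lemma 3.3, and they are distinct because $\Delta_k\neq0$. Each monic irreducible factor over $\mathbb Z$ of the characteristic polynomial has constant term $\pm1$, so the product of its roots is 1. As $\Delta_k\ne0$, its set of roots is stable under inversion.

Thus $\mathbb Q[S_k]$ is a product of totally real fields $L$ of even degrees $2m_L$, together with a factor $\mathbb Q$ if $k$ is odd. The involution $*$ preserves each $L$ and has fixed field of degree $m_L$.

Apply Dirichlet's unit theorem to the order $\mathbb Z[S_k]$. The kernel of $u\mapsto uu^*$ on its unit group has rank at least
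$$\sum_L\big((2m_L-1)-(m_L-1)\big)=\lfloor k/2\rfloor .$$
The squares of the elements of this kernel lie in $G_k$. ∎

**Example.** For $\langle\mathcal O,\dots,\mathcal O(3)\rangle\subset K_0(\mathbb P^4)$, the characteristic polynomial of $S_4$ is
$$x^4-121x^3+381x^2-121x+1 .$$
Its roots satisfy $x+x^{-1}=(121\pm25\sqrt{21})/2$, so $\Delta_4\ne0$ and $G_4/\langle S_4\rangle$ is infinite. By Proposition 6.2, the bases
$$\big(g[\mathcal O],\dots,g[\mathcal O(3)],\ [\mathcal O(4)]\big),\qquad g\in G_4,$$
already fall into infinitely many equivalence classes.

## 7. Zariski density

Let $e$ be a convex basis of $K$, with connected component $\mathcal E_0$.

**Lemma 7.1.** *The set $\mathcal E_0$ is a real analytic manifold of dimension $r(r-1)/2$. The map sending a basis to the Gram matrix of its first $r-1$ vectors is a submersion from $\mathcal E_0$ to the space of Stokes matrices of size $r-1$.*

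*Proof.* It suffices to show that the functions $\chi(x_a,x_b)$ on $K^r$, with $b<r$ or $a=b=r$, have independent differentials at every convex basis $e$. Those with $a\ge b$ cut out $\mathcal E$, and the others are the components of the stated map.

Write matrices in the basis $e$, and let $A=A(e)$. A linear relation among the differentials is a matrix $c$, with $c_{ar}=0$ for $a<r$, such that $\operatorname{tr}\big(c^T(Y^TA+AY)\big)=0$ for all $Y$. Equivalently,
$$Z:=c^TA=-cA^T .$$
Transposing gives $Ac^T=-A^Tc$. Hence
$$Z\,A^{-T}A=-cA=A^{-T}A\,Z,$$
so $Z$ commutes with $S$.

Since $A^Te_r=e_r$ and $ce_r=c_{rr}e_r$, we have $Ze_r=-c_{rr}e_r$. As $e_r$ is cyclic, $Z=-c_{rr}I$. Then $c=c_{rr}A^{-T}$, and so $Z=c^TA=c_{rr}I$. It follows that $c_{rr}=0$ and $c=0$. ∎

**Proposition 7.2.** *Let $\Gamma\subset B_r$ have finite index. A polynomial on $K^r$ that vanishes on $\Gamma e$ vanishes on $\mathcal E_0$.*

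*Proof.* We may assume that $\Gamma$ is normal. Choose $m\ge1$ with $\sigma_i^m\in\Gamma$ for all $i$.

At a point of $\mathcal E_0$, let $a$ and $s$ be as in (2). The operator $S$ of the pair in positions $i,i+1$ has trace $a^2-2$ and determinant 1. Its eigenvalues are positive, by Proposition 3.5(3) applied to a shift of the basis and Lemma 3.3. So $a\ge2$. Thus $s$ has eigenvalues $\kappa^{\pm1}$ with $\kappa\ge1$, and $\log s$ is a positive multiple of $s-s^{-1}$.

Let $\sigma_i^t$ denote bending by $s^t$. For integers $t$ this is the usual power of $\sigma_i$. Let $\xi_i$ be the polynomial vector field that applies $s-s^{-1}$ to the vectors in positions $i,i+1$ and fixes the others. It is tangent to the curves $t\mapsto\sigma_i^tf$, and hence to $\mathcal E_0$. Braids act by polynomial automorphisms, so each pullback $\beta^*\xi_i$ preserves the algebra of polynomial functions on $\mathcal E_0$.

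Let $P$ be a polynomial vanishing on $\Gamma e$, and let $f\in\Gamma e$. The function
$$t\longmapsto P(\beta^{-1}\sigma_i^t\beta f)$$
vanishes on $m\mathbb Z$. It is a Laurent polynomial in $\kappa^t$ if $\kappa>1$, and a polynomial in $t$ if $\kappa=1$. So it vanishes identically. Hence the ideal of $\Gamma e$ is stable under all the fields $\beta^*\xi_i$.

For $i<j$, put $\xi_{ij}=(\sigma_{i+1}\cdots\sigma_{j-1})^*\xi_i$. At $e$, this field does not move $e_1,\dots,e_{i-1}$. It moves $e_i$ with velocity $\chi(e_i,y)e_i-2y$, where $y\equiv\pm e_j$ modulo $e_1,\dots,e_{j-1}$.

These $r(r-1)/2$ tangent vectors are independent. Indeed, in a nontrivial combination take the least $i$ that occurs, and then the largest $j$ that occurs with it. The velocity of $e_i$ then has a nonzero $e_j$-component.

By Lemma 7.1 the $\xi_{ij}$ form a frame near $e$. All iterated derivatives of $P$ along this frame vanish at $e$. Since $\mathcal E_0$ is a connected analytic manifold, $P$ vanishes on it. ∎

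## 8. Proofs of the main theorems

**Proof of Theorem B.** Mutations are given by integral polynomials, so the braids that fix $e$ modulo $M$ form a subgroup $\Gamma$ of finite index.

Evaluate each $\Delta_k$ on the Gram matrix of the first $k$ vectors. By Lemma 7.1, the polynomial $\prod_{k=2}^{r-1}\Delta_k$ does not vanish identically on $\mathcal E_0$. By Proposition 7.2 it is nonzero at some $f\in\Gamma e$. Apply Section 6 to this basis $f$.

By Lemma 6.3, for each $2\le k\le r-1$ there is a subgroup $N_k\cong\mathbb Z^{\lfloor k/2\rfloor-1}$ of $G_k$ that meets $\langle S_k\rangle$ trivially. Passing to a subgroup of finite index, we may assume that $N_k$ acts trivially on $\Lambda_k/M\Lambda_k$. Then $N=N_2\times\dots\times N_{r-1}\times\{1\}$ is free abelian of rank
$$d=\sum_{k=2}^{r-1}\big(\lfloor k/2\rfloor-1\big)=\lfloor (r-3)^2/4\rfloor\ge1 .$$

For $g\in N$, the basis $f^g$ is convex, lies in $\mathcal E_0$, and is congruent to $e$ modulo $M$. By Proposition 6.2(2), the map from $N$ to equivalence classes has fibres of uniformly bounded size.

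Fix a basis of the group $N$. For an integer $L\geq 1$, there are $(2L+1)^d$ elements $g$ whose coordinates have absolute value at most $L$. For these, the Gram entries of $f^g$ are at most $C_3^{L}$, for a constant $C_3>1$. Taking $L=\lfloor\log H/\log C_3\rfloor$ gives the stated count.

Finally, Proposition 7.2 applied to $f^g$ shows that the braid orbit of $A(f^g)$ is Zariski dense in the leaf $A(\mathcal E_0)$. ∎

**Proof of Theorem A.** Apply Theorem B to Beilinson's basis, which is convex by Example 4.1, with $r=n+1$. This gives the count and properties (1) and (3).

All the bases obtained, and all their mutations, lie in the component $\mathcal E_0$ of Beilinson's basis. A cyclic vector has nonzero rank, so by connectedness ranks are positive throughout $\mathcal E_0$. Slopes increase by Lemma 5.1, as in the proof of Theorem D. The inequalities $\chi(e_i,e_j)>0$ are Proposition 3.5(1). This proves (2). ∎

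**Proof of Corollary C.** Take distinct integers $m_j\ge3$, and apply Example 4.1 to
$$q(x)=(x-1)^{r-2\lfloor r/2\rfloor}\prod_{j=1}^{\lfloor r/2\rfloor}(x^2-m_jx+1).$$
For every exceptional basis of $\mathbb Z[x]/(q)$, the polynomial $\det(\lambda+A^{-1}A^T)$ has the distinct roots $(-1)^rt_a^{\,r}$, where the $t_a$ are the roots of $q$. Bases with the same Gram matrix differ by an isometry. So the inequivalent bases of Theorem B have Gram matrices in distinct braid orbits, even up to signs. Varying the $m_j$ gives infinitely many polynomials. ∎
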